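\documentclass[pra,amsmath,amssymb]{revtex4}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1][{}]{\par\medskip\noindent{\it Proof{#1}:\ }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\A}{\mathfrak A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cov}{{\rm Cov}}
\newcommand{\var}{{\rm Var}}

\begin{document}

\title{On Gaussian mean-field fluctuations in atomic ensembles with arbitrarily slow clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keyl, Schlingemann and Zimbor\'as proved that the correlation functions of mean-field fluctuations stay bounded if the correlations between arbitrary regions of an atomic ensemble decay exponentially with their distance. We show that no decay rate is needed for bosonic, and in fact Gaussian, behavior. If these correlations tend to zero, then the fluctuations of local observables, centered at their medians, are asymptotically quasi-free. This holds on every lattice of polynomial growth, without translation invariance and without any assumption on the variance. For the $n$-point functions we find the exact threshold. On $\Z^D$, a decay $O(r^{-Dn/2})$ makes them bounded, a decay $o(r^{-Dn/2})$ gives Wick's formula, and neither rate can be relaxed. For translation invariant states, both conclusions hold for all $n$ without a rate.
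\end{abstract}

\maketitle

\section{Introduction}

A fluctuation operator of an atomic ensemble adds up the deviations of the atoms from their expectation values and divides by the square root of the number of atoms. For many independent atoms, such operators behave like the fields of a bosonic system in a Gaussian state \cite{CH,GW}. Interfaces between light and atomic ensembles make use of this fact \cite{HSP}.

Keyl, Schlingemann and Zimbor\'as \cite{KSZ} studied what remains true for correlated atoms. They consider a lattice of polynomial growth and a state with identical single site restrictions. They assume that the correlations between two regions decay exponentially with the distance, with a constant that does not depend on the regions. Their main theorem states that every $n$-point function of the fluctuation operators is then bounded uniformly in the size of the ensemble. It follows that the limit points are states of a bosonic system. They leave open when these states are Gaussian, and they ask for correlated examples in which the $n$-point functions converge. This leads to the question:

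\begin{quote}
How fast must correlations decay for the mean-field fluctuations to behave like bosonic modes, and which bosonic states can occur?
\end{quote}

The quantum central limit theorems for correlated lattice states that we know of all require a rate. Goderis, Verbeure and Vets \cite{GVV,GV} treat translation invariant states under summability conditions on the correlations. Matsui \cite{Mat} proves the theorem for products of Weyl operators on translation invariant chains, if the correlations $M(r)$ between two half chains satisfy $\sum_r rM(r)<\infty$. Cramer, Brand\~ao, Gu\c{t}\u{a}, Alhambra and Scandi \cite{CBGAS} recently obtained Berry--Esseen bounds without translation invariance, for one observable with extensive variance. For clustering that is independent of the regions, they need a decay $r^{-\beta}$ with $\beta>2D$ in dimension $D$. They also cover faster decay with a volume prefactor.

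For classical random fields, Bolthausen's theorem \cite{Bol} needs summable mixing coefficients, while Bradley \cite{Br92,Br93} showed that no rate is needed for stationary fields that mix uniformly in the regions. The extensions to non-stationary fields by Peligrad \cite{Pel} and by Bradley and Tone \cite{BT} add a bound on a maximal correlation coefficient. That bound forces the variance to grow at most linearly with the volume.

We keep the type of clustering used in \cite{KSZ} and remove the rate. Theorem~\ref{thm-gauss} shows that the fluctuations of non-commuting local observables are asymptotically Gaussian whenever the correlations tend to zero. No invariance of the state and no bound on maximal correlations is assumed. The variance of the fluctuation operators may even diverge, and their mean may be the wrong centering. To our knowledge, this is new for classical spins as well.

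The $n$-point functions are sensitive to rare events, and for them a rate does matter. Theorems~\ref{thm-moments} and~\ref{thm-sharp} determine it exactly on $\Z^D$. They contain the main theorem of \cite{KSZ}, and they show that its limit states are Gaussian. They also show that the usual central limit theorem, centered at the mean, holds under the decay $o(r^{-D/2})$ and under no weaker rate. This exponent is a quarter of the one in \cite{CBGAS} and half of the one needed for summable correlations.

\subsection*{Outline of the paper}

Section~\ref{sec-setting} fixes the lattice, the observables and the covariance of the approximating bosonic state. Section~\ref{sec-results} states the results and explains the ideas behind them. The proofs are given in the appendices.

\section{Description of local fluctuations}
\label{sec-setting}

\subsection{Lattices and blocks}

Let $\Lambda$ be a countable set with a metric $d$ and closed balls $B(x,r)$. As in \cite{KSZ}, we assume throughout that the lattice is regular:
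\begin{equation}
N(r):=\sup_{x\in\Lambda}|B(x,r)|\leq C_0r^D\qquad(r\geq1).
\end{equation}
On $\Z^D$ we use the maximum metric. The letter $X$ always denotes a non-empty finite subset of $\Lambda$.

We call $\kappa>0$ a {\em block exponent} if there are constants $q$ and $v_0$ with the following property. For each $r\geq1$, every $X$ can be partitioned into $q$ sets, called colors. Each color is a union of blocks that have at most $v_0r^\kappa$ sites and mutual distance greater than $r$.

\begin{lem}
\label{lem-blocks}
(i) Every $\kappa>D$ is a block exponent. On $\Z^D$, so is $\kappa=D$.

(ii) For each integer $k\geq1$ there is a number $v_k\geq1$ such that every $X$ contains blocks of at most $v_k$ sites, at mutual distance greater than $k$, which cover all but at most $|X|/k$ sites.
\end{lem}

From now on $\kappa$ is a fixed block exponent.

\subsection{Uniform clustering}

Each site carries a copy of a unital C*-algebra $\A$. We write $\A(Y)$ for the observables in a region $Y$. Let $\omega$ be a state of the quasi-local algebra $\A(\Lambda)$, with GNS vector $\Omega$, and put $\omega(A;B):=\omega(AB)-\omega(A)\omega(B)$. The {\em clustering function} of $\omega$ is
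\begin{equation}
\alpha(r):=\sup|\omega(A;B)|\qquad(r\geq0),
\end{equation}
where $A\in\A(Y)$ and $B\in\A(Y')$ are selfadjoint contractions, and $Y,Y'$ are finite sets with $d(Y,Y')>r$. We say that $\omega$ has {\em uniform clustering} if $\alpha(r)\to0$ as $r\to\infty$. The hypothesis of \cite{KSZ} implies $\alpha(r)\leq G_0\e^{-r}$.

\subsection{Fluctuation operators and quasi-free states}

Let $V_\ell$ be the space of families $a=(a_x)_{x\in\Lambda}$ with $a_x\in\A(B(x,\ell))$ and $\|a\|:=\sup_x\|a_x\|<\infty$. The adjoint is taken termwise. The observables of \cite{KSZ} are the constant families in $V_0$. For $\ell>0$, neighboring terms need not commute. The fluctuation operators and the induced state on the tensor algebra are
\begin{equation}
\Phi_X(a):=|X|^{-1/2}\sum_{x\in X}\big(a_x-\omega(a_x)\big),\qquad
\hat\omega_X(a^1\otimes\cdots\otimes a^n):=\omega\big(\Phi_X(a^1)\cdots\Phi_X(a^n)\big).
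\end{equation}
For a functional $F$ on the tensor algebra, $\nu_n^\ell(F)$ is the supremum of $|F(a^1\otimes\cdots\otimes a^n)|$ over $a^1,\dots,a^n$ in the unit ball of $V_\ell$.

If $a$ is selfadjoint, then $\Phi_X(a)$ has a spectral distribution in the state $\omega$, and we treat it as a random variable. We choose a median $m_X(a)$ of this distribution and put
\begin{equation}
\Phi_X^\circ(a):=\Phi_X(a)-m_X(a).
\end{equation}

A covariance is a bilinear form $W$ with $W(a^*,a)\geq0$. The associated quasi-free state is given by Wick's formula: $\omega_W(a^1\otimes\cdots\otimes a^n)$ is the sum, over all partitions of $\{1,\dots,n\}$ into pairs $j<l$, of the products of the $W(a^j,a^l)$.

The two-point function of $\hat\omega_X$ can diverge, so we need a truncated version of it. Suppose that $\omega$ has uniform clustering. Choose integers $s=s(|X|)\to\infty$ with $N(s)/|X|\to0$. Then choose integers $k=k(|X|)\to\infty$ so slowly that
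\begin{equation}
\label{eq-slow}
v_k^4\big[N(s)/|X|+\alpha(s/2)\big]\to0\qquad(|X|\to\infty).
\end{equation}
With the blocks $Z$ of Lemma~\ref{lem-blocks}(ii) and $a_Z:=\sum_{x\in Z}a_x$, we define the covariance
\begin{equation}
\label{eq-W}
W_X(a,b):=\frac1{|X|}\sum_Z\omega(a_Z;b_Z).
\end{equation}

\section{Mean-field fluctuations}
\label{sec-results}

\subsection{States with uniform clustering}

\begin{thm}[Gaussian fluctuations without a rate]
\label{thm-gauss}
Let $\omega$ have uniform clustering. Then the forms $W_X$ are bounded on each $V_\ell$, uniformly in $X$. As $|X|\to\infty$,
\begin{equation}
\label{eq-gauss}
\omega\big(\e^{\ii\Phi_X^\circ(a^1)}\cdots\e^{\ii\Phi_X^\circ(a^n)}\big)
-\exp\Big(-\frac12\sum_jW_X(a^j,a^j)-\sum_{j<l}W_X(a^j,a^l)\Big)\to0
\end{equation}
for every $n$, and
\begin{equation}
\label{eq-additive}
m_X(a^1+a^2)-m_X(a^1)-m_X(a^2)\to0 .
\end{equation}
Both limits are uniform on bounded sets of selfadjoint families in $V_\ell$.
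\end{thm}

The exponential in (\ref{eq-gauss}) is the expectation of a product of Weyl operators in the quasi-free state with covariance $W_X$. By (\ref{eq-additive}), the medians act asymptotically as a displacement of the bosonic modes. Nothing is assumed about the shape of $X$.

The usual way to decouple many distant blocks loses one factor $\alpha(r)$ for each block, and this is where a rate enters. Instead, we subtract an independent copy of the ensemble, which makes the block sums symmetric. Reversing the signs of any set of blocks then changes the characteristic function of their sum by at most $4\alpha$, whatever the number of blocks. After an average over the signs, only a law of large numbers is needed. Cram\'er's decomposition theorem removes the independent copy at the end. Random signs were used under maximal correlation conditions by Bradley \cite{Br92} and by Bryc and Smole\'nski \cite{BS}. The comparison in Lemma~\ref{lem-signs} needs only $\alpha$.

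\begin{rem}\em
It is not enough that $\alpha$ be small. Mix two homogeneous product states, with weights $1-\epsilon$ and $\epsilon$, in which an observable has equal means and different variances. Then $\alpha\leq6\epsilon$, and the limit distribution is a non-Gaussian mixture.
\end{rem}

\subsection{Large fluctuations}

To pass from distributions to moments we need a tail estimate. It suffices to have one for commuting terms.

\begin{thm}[Tail estimate]
\label{thm-tail}
Let $\omega$ have uniform clustering and let $m\geq1$. Let $a\in V_\ell$ be a selfadjoint family with $\|a\|\leq1$ whose terms commute. Then for all $X$ and all $t\geq1$,
\begin{equation}
\label{eq-tail}
\Prob\big(|\Phi_X^\circ(a)|>t\big)\leq\frac{C}{t^m}\Big[1+\sup_{1\leq u\leq t}u^m\,\alpha\big(c\,(u|X|^{1/2})^{1/\kappa}\big)\Big].
\end{equation}
The constants $C,c>0$ depend only on $m$, $\ell$, $\kappa$, the lattice and the function $\alpha$. If $\Lambda=\Z^D$ and $\omega$ is translation invariant, the supremum can be omitted.
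\end{thm}

The argument of $\alpha$ has a simple meaning. A deviation $t$ of the fluctuation operator can be produced by $t|X|^{1/2}$ atoms acting together. On $\Z^D$ these atoms fill a cube of side $(t|X|^{1/2})^{1/D}$, and clustering at this scale limits the probability of such an event.

\subsection{Correlation functions}

A {\em van Hove sequence} in $\Z^D$ is a sequence of finite sets such that, for every $r$, the fraction of sites within distance $r$ of the complement tends to zero. A family is {\em covariant} if its terms are the translates of $a_0$.

\begin{thm}[Correlation functions]
\label{thm-moments}
Let $n\geq1$ and $\ell\geq0$.

(a) If $\alpha(r)=O(r^{-\kappa n/2})$, then $\sup_X\nu_n^\ell(\hat\omega_X)<\infty$.

(b) If $\alpha(r)=o(r^{-\kappa n/2})$, then $\nu_n^\ell(\hat\omega_X-\omega_{W_X})\to0$ as $|X|\to\infty$. Moreover, $m_X(a)\to0$ uniformly on bounded sets of selfadjoint $a\in V_\ell$.

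(c) If $\Lambda=\Z^D$ and $\omega$ is translation invariant with uniform clustering, then the conclusions of (a) and (b) hold for all $n$. On the covariant families in $V_\ell$, the forms $W_X$ converge in norm along every van Hove sequence, to a limit $W$ that is independent of the sequence. On these families, $\hat\omega_X$ therefore converges to $\omega_W$ in all the semi-norms.
\end{thm}

For $n=1$, part (b) says that $\Phi_X^\circ$ can be replaced by $\Phi_X$ in (\ref{eq-gauss}). For $n=2$, it says that $W_X$ can be replaced by the actual two-point function. For commuting variables on a chain and $n>2$, the exponent in (a) is known from Rio's moment inequalities \cite{Rio}. Part (c) rests on Bradley's observation \cite{Br93} that translation invariance turns uniform clustering into a bound on maximal correlations.

The main theorem of \cite{KSZ} follows from (a) with $\ell=0$. Part (b) answers the question about Gaussian limits. If $\alpha$ decays faster than every power, then every weak accumulation point of $(\hat\omega_X)$ as $|X|\to\infty$ is quasi-free. The limit states of \cite{KSZ} also include averages over such points. Part (c) gives correlated states with strong convergence, along van Hove sequences.

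\begin{rem}\em
Part (c) covers states whose two-point function is not absolutely summable, so that no termwise estimate of a cluster expansion can apply. Take a stationary Gaussian sequence with a continuous, strictly positive spectral density whose Fourier coefficients are not absolutely summable. Its maximal correlations between sets at distance $r$ tend to zero \cite{Br05}. The signs of this sequence define a spin state with the stated properties.
\end{rem}

\begin{rem}\em
A quantum cellular automaton \cite{SW} of range $L$ maps $V_\ell$ into $V_{\ell+L}$. Theorems~\ref{thm-gauss} and~\ref{thm-moments} thus apply jointly to the fluctuations before and after its action. In the storage and retrieval process proposed in \cite{KSZ}, a fixed automaton cannot produce a non-Gaussian output in the limit of a large ensemble. By Theorem~\ref{thm-gauss}, this remains true for every initial state with uniform clustering.
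\end{rem}

\subsection{Optimality of the rates}

Let each site of $\Z^D$ carry a qubit, and let $\sigma\in V_0$ be the constant family given by the Pauli matrix $\sigma^z$.

\begin{thm}[Optimality]
\label{thm-sharp}
Let $f$ be a positive non-increasing function on $[0,\infty)$. In each of the following cases there is a state with identical single site restrictions, with uniform clustering and with $\alpha\leq f$, such that the stated behavior occurs along an increasing sequence of centered cubes $X$.

(a) If $n\geq2$ and $f$ is not $O(r^{-Dn/2})$, then $\hat\omega_X(\sigma^{\otimes n})\to\infty$.

(b) If $n\geq2$ and $f$ is not $o(r^{-Dn/2})$, then $(\hat\omega_X-\omega_{W_X})(\sigma^{\otimes n})\to\gamma$ for some $\gamma>0$.

(c) If $f$ is not $o(r^{-D/2})$, then $\Phi_X(\sigma)$ converges in distribution to a normal law with non-zero mean.
\end{thm}

In particular, the conclusion of the main theorem of \cite{KSZ} holds for all states on $\Z^D$ with $\alpha\leq f$ if and only if $f$ decays faster than every power.

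\section{Conclusion}

Uniform clustering alone makes the mean-field fluctuations of an atomic ensemble Gaussian. The rate of clustering only decides how many moments follow the limit distribution. On $\Z^D$, each further moment costs a factor $r^{-D/2}$, and for translation invariant states no rate is needed.

The results have three limitations. Like \cite{KSZ}, we assume clustering without a volume prefactor, so the cases of \cite{Mat,CBGAS} with weaker forms of clustering are not covered. We give no speed of convergence. Finally, on a general regular lattice we reach every $\kappa>D$, and we do not know whether the endpoint $\kappa=D$ always suffices in Theorem~\ref{thm-moments}.

\appendix

\section{Cutting the lattice into blocks (proof of Lemma~\ref{lem-blocks})}

The argument for general lattices in (i) adapts the minimal separators of Papasoglu \cite{Pap}. Part (ii) is the standard ball growing argument.

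\begin{proof}[ of Lemma~\ref{lem-blocks}]
(i) Tile $\Z^D$ by cubes of side $\lceil r\rceil$ and color them by the parities of their $D$ indices. This gives $q=v_0=2^D$ and $\kappa=D$.

For a general lattice, choose an integer $q>D$ with $qD/(q-D)\leq\kappa$. The $r$-components of a set are the connected components obtained by joining points at distance at most $r$. For an integer $M\geq1$, put $R_j=4^{q+1-j}Mr$. Let $X_0=X$. For $j=1,\dots,q$, let $X_j$ be a smallest subset of $X_{j-1}$ such that all $r$-components of $X_{j-1}\setminus X_j$ have diameter at most $R_j$.

Fix $x\in\Lambda$ and $u\leq R_j/2$. Remove $B(x,u)$ from $X_j$, and add the points of $X_{j-1}$ in the shell $B(x,u+r)\setminus B(x,u)$. The new set again has the required property, because the shell separates the inner ball from the rest. By minimality,
\[
|X_j\cap B(x,u)|\leq|X_{j-1}\cap(B(x,u+r)\setminus B(x,u))| .
\]
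Use this for $u=R_{j+1}+ir$ with $0\leq i<M$. These $M$ shells are disjoint and lie in $B(x,R_j)$. Hence
\[
|X_j\cap B(x,R_{j+1})|\leq M^{-1}|X_{j-1}\cap B(x,R_j)| .
\]
Iteration gives $|X_q\cap B(x,R_{q+1})|\leq C_04^{qD}M^{D-q}r^D$. This is less than $1$ for a suitable $M=O(r^{D/(q-D)})$, and then $X_q$ is empty. The sets $X_{j-1}\setminus X_j$ are the colors and their $r$-components are the blocks. Each block has at most $N(R_1)=O(r^{qD/(q-D)})$ sites.

(ii) Start with $Y=X$ and pick $x\in Y$. By polynomial growth there is a $j$, bounded by a number $j_0$ that depends only on $k$ and the lattice, such that
\[
|Y\cap B(x,(j+1)k)|\leq(1+1/k)\,|Y\cap B(x,jk)| .
\]
Declare $Y\cap B(x,jk)$ a block, remove $B(x,(j+1)k)$ from $Y$, and repeat until $Y$ is empty. This proves the claim with $v_k=N(j_0k)$.
\end{proof}

\section{Symmetrization and random signs}
\label{app-signs}

Commuting selfadjoint local operators have a joint distribution in the state $\omega$. Let $\eta=(\eta_j)$ be a random vector with this distribution, let $\eta'$ be an independent copy, and call $\xi=\eta-\eta'$ the {\em symmetrization} of the operators.

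Suppose that the operators with indices in $I$ and those with indices in $J$ are localized at distance greater than $r$. For real continuous functions $f,g$ bounded by $1$, the functional calculus gives $|\cov(f(\eta_I),g(\eta_J))|\leq\alpha(r)$. By approximation in $L^2$, this extends to Borel functions. For any $F,G$ we have
\begin{equation}
\label{eq-condition}
\cov(F,G)=\E\,\cov(F,G\,|\,\eta')+\cov\big(\E[F|\eta'],\E[G|\eta']\big).
\end{equation}
Applying the bound to both terms yields
\begin{equation}
\label{eq-cov}
|\cov(f(\xi_I),g(\xi_J))|\leq2\alpha(r)\|f\|_\infty\|g\|_\infty .
\end{equation}
We will also use the elementary symmetrization inequality \cite[Sec.~V.5]{Fel}: if $Y$ has median $\mu$ and $Y'$ is an independent copy, then
\begin{equation}
\label{eq-sym}
\Prob(|Y-\mu|>t)\leq2\,\Prob(|Y-Y'|>t).
\end{equation}

\begin{lem}
\label{lem-signs}
Let $\xi=(\xi_j)$ be a finite real random vector with the same law as $-\xi$. Suppose that $|\cov(f(\xi_I),g(\xi_J))|\leq\beta\|f\|_\infty\|g\|_\infty$ for all disjoint $I,J$ and all real bounded $f,g$. Put $S=\sum_j\xi_j$ and $R=\sum_j\epsilon_j\xi_j$, where the $\epsilon_j$ are independent uniform signs, independent of $\xi$. Then for $t>0$,
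\begin{align}
\Big|\E\cos(tS)-\E\prod_j\cos(t\xi_j)\Big|&\leq2\beta,\label{eq-cos}\\
\Prob(|S|>2t)&\leq2\,\Prob(|R|>t)+\beta.\label{eq-compare}
\end{align}
If all these covariances are bounded by $\rho\,(\var f(\xi_I)\,\var g(\xi_J))^{1/2}$, then $\beta$ in (\ref{eq-compare}) can be replaced by $\rho\max_I\Prob(|\sum_{j\in I}\xi_j|>t/2)$.
\end{lem}

\begin{proof}
Fix the signs. Let $U$ and $U'$ be the sums of the $\xi_j$ with positive and with negative sign, so that $S=U+U'$ and $R=U-U'$. Every bounded odd function of $U$ has mean zero. Hence
\[
|\E\cos(tS)-\E\cos(tR)|=2\,|\cov(\sin tU,\sin tU')|\leq2\beta .
\]
The average of $\cos(tR)$ over the signs is $\prod_j\cos(t\xi_j)$, which proves (\ref{eq-cos}).

Next let $h(u)={\rm sign}(u)$ for $|u|>t/2$, and $h(u)=0$ otherwise. If $|S|>2t$ and $|R|\leq t$, then $h(U)h(U')=1$. If $h(U)h(U')=-1$, then $|R|>t$. The probabilities of $h(U)h(U')=1$ and of $h(U)h(U')=-1$ differ by $\cov(h(U),h(U'))$. Therefore
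\[
\Prob(|S|>2t)\leq2\,\Prob(|R|>t)+|\cov(h(U),h(U'))| .
\]
Averaging over the signs gives (\ref{eq-compare}). The last statement follows from $\var\,h(U)=\Prob(|U|>t/2)$.
\end{proof}

\section{Proving the Gaussian behavior (proof of Theorem~\ref{thm-gauss})}
\label{app-gauss}

To prove uniform convergence, it suffices to follow an arbitrary sequence of sets with $|X|\to\infty$, together with arbitrary families that may depend on $X$ and stay bounded in $V_\ell$. The symbol $o(1)$ refers to such a sequence. We often omit the index $X$.

\subsection{Weyl relations}

For $a,b\in V_\ell$, put $c_x=\sum_{y\in X}[a_x,b_y]$. Then $c\in V_{3\ell}$ and $\|c\|\leq2N(2\ell)\|a\|\|b\|$. We have
\begin{equation}
\label{eq-comm}
[\Phi(a),\Phi(b)]=\frac1{|X|}\sum_{x\in X}c_x=z(a,b)+|X|^{-1/2}\Phi(c),
\end{equation}
where $z(a,b):=\omega([\Phi(a),\Phi(b)])$ is bounded. Once $k>2\ell$, two non-commuting terms either belong to the same block in (\ref{eq-W}) or involve an uncovered site. Thus
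\begin{equation}
\label{eq-z}
z(a,b)=W_X(a,b)-W_X(b,a)+O(1/k).
\end{equation}
The next lemma is a standard step in quantum central limit theorems (compare \cite{GV,Mat}).

\begin{lem}
\label{lem-weyl}
For selfadjoint $a,b$, we have $\|\e^{\ii\Phi(a)}\e^{\ii\Phi(b)}\Omega-\e^{-z(a,b)/2}\e^{\ii\Phi(a+b)}\Omega\|=o(1)$.
\end{lem}

\begin{proof}
Put $A=\Phi(a)$, $B=\Phi(b)$ and $z=z(a,b)\in\ii\mathbb R$. By (\ref{eq-comm}), applied twice, $[A,[A,B]]$ and $[B,[A,B]]$ have norm $O(|X|^{-1/2})$. Separating near and distant pairs of sites gives
\[
\|([A,B]-z)\Omega\|^2\leq\|c\|^2\big[N(s)/|X|+\alpha(s-6\ell)\big]=o(1).
\]
For $0\leq u\leq1$, the unitary $U(u)=\e^{-\ii u(A+B)}\e^{\ii uA}\e^{\ii uB}$ satisfies
\[
U'(u)=U(u)\,\e^{-\ii uB}\,\ii\big(B-\e^{-\ii uA}B\e^{\ii uA}\big)\e^{\ii uB}
=U(u)\big(-u[A,B]+O(|X|^{-1/2})\big).
\]
The derivative of $\e^{u^2z/2}U(u)\Omega$ therefore tends to zero, uniformly in $u$. Integrate from $0$ to $1$.
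\end{proof}

\subsection{Removing a small fraction of the sites}

For selfadjoint $a$, put
\[
\delta(a):=\min_{|\zeta|=1}\|\e^{\ii\Phi(a)}\Omega-\zeta\Omega\|=\big(2-2|\omega(\e^{\ii\Phi(a)})|\big)^{1/2}.
\]
Lemma~\ref{lem-weyl} implies
\begin{equation}
\label{eq-delta}
\delta(a+b)\leq\delta(a)+\delta(b)+o(1),\qquad
\Big||\omega(\e^{\ii\Phi(a+b)})|-|\omega(\e^{\ii\Phi(a)})|\Big|\leq\delta(b)+o(1).
\end{equation}

\begin{lem}
\label{lem-small}
Let $a$ be selfadjoint and vanish outside $Y\subset X$. For each fixed $r>\max(1,2\ell)$,
\[
\delta(a)\leq q\Big[8\alpha(r-2\ell)+4v_0r^\kappa\|a\|^2\frac{|Y|}{|X|}\Big]^{1/2}+o(1).
\]
\end{lem}

\begin{proof}
Split $Y$ into $q$ colors at scale $r$. By (\ref{eq-delta}), it suffices to bound $\delta(a)^2$ by the bracket when $a$ is supported on one color. The block operators $a_Z$ then commute. Their symmetrization $(\xi_Z)$ satisfies Lemma~\ref{lem-signs} with $\beta=2\alpha(r-2\ell)$, by (\ref{eq-cov}). Moreover,
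\[
|\omega(\e^{\ii\Phi(a)})|^2=\E\cos\Big(|X|^{-1/2}\sum_Z\xi_Z\Big),\qquad
\sum_Z\xi_Z^2\leq4v_0r^\kappa\|a\|^2|Y| .
\]
Now use (\ref{eq-cos}), the inequality $1-\prod_j\cos u_j\leq\frac12\sum_ju_j^2$, and $\delta(a)^2\leq2(1-|\omega(\e^{\ii\Phi(a)})|^2)$.
\end{proof}

\subsection{Identifying the limit}

\begin{proof}[ of Theorem~\ref{thm-gauss}]
{\em Step 1: the modulus of the characteristic function.} Fix $t\in\mathbb R$. Write $a=a'+a''$ on $X$, where $a'$ is the restriction to the blocks in (\ref{eq-W}). The family $a''$ lives on at most $|X|/k$ sites. Lemma~\ref{lem-small}, with $r$ arbitrarily large, gives $\delta(ta'')=o(1)$. Let $(\xi_Z)$ be the symmetrization of the block operators $a_Z$. Since $\alpha(k-2\ell)\to0$, equations (\ref{eq-delta}) and (\ref{eq-cos}) yield
\[
|\omega(\e^{\ii t\Phi(a)})|^2=\E\prod_Z\cos\big(t|X|^{-1/2}\xi_Z\big)+o(1).
\]
We have $|\xi_Z|\leq2\|a\|v_k$, and $|\cos u-\e^{-u^2/2}|\leq u^4$ for all real $u$. So the product differs from $\exp(-t^2Q^2/2|X|)$ by $O(v_k^4/|X|)=o(1)$, where $Q^2=\sum_Z\xi_Z^2$.

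The mean of $Q^2/|X|$ is $2W_X(a,a)$. There are at most $|X|$ blocks, and at most $|X|N(s)$ ordered pairs of blocks at distance at most $s$. By (\ref{eq-cov}) and (\ref{eq-slow}),
\[
\var(Q^2/|X|)\leq(2\|a\|v_k)^4\big[N(s)/|X|+2\alpha(s-2\ell)\big]=o(1).
\]
Since $\e^{-u}$ is Lipschitz on $[0,\infty)$, we obtain
\begin{equation}
\label{eq-modulus}
|\omega(\e^{\ii t\Phi(a)})|^2=\e^{-t^2W_X(a,a)}+o(1).
\end{equation}

{\em Step 2: boundedness of $W_X$.} Apply Lemma~\ref{lem-small} with $Y=X$, choosing first $r$ large and then $t_0>0$ small. This gives $\delta(t_0a)\leq1$ for large $|X|$ and all selfadjoint $a$ in the unit ball of $V_\ell$. Hence $|\omega(\e^{\ii t_0\Phi(a)})|\geq1/2$, and (\ref{eq-modulus}) gives $W_X(a,a)\leq t_0^{-2}\log5$ for large $|X|$. For the remaining sizes we use $W_X(a,a)\leq|X|$. The Cauchy--Schwarz inequality and the decomposition into selfadjoint parts then bound the whole form.

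{\em Step 3: one observable.} Consider a subsequence along which $W_X(a,a)\to w$. By (\ref{eq-modulus}), the difference of two independent copies of $\Phi(a)$ converges in distribution to a centered normal law with variance $2w$. By (\ref{eq-sym}), the laws of $\Phi^\circ(a)$ are tight.

Cram\'er's theorem \cite[Sec.~XV.8]{Fel} states that, if the sum of two independent random variables is normal, then both are normal (possibly degenerate). So each limit law of $\Phi^\circ(a)$ is normal with variance $w$. It has $0$ as a median, and is therefore centered. By Step 2, every subsequence contains one of the kind considered. Thus
\begin{equation}
\label{eq-one}
\omega(\e^{\ii t\Phi^\circ(a)})=\e^{-t^2W_X(a,a)/2}+o(1).
\end{equation}

{\em Step 4: the medians.} Put $\Delta=m_X(a+b)-m_X(a)-m_X(b)$, $U=\e^{\ii t\Phi^\circ(a)}$ and $U'=\e^{\ii t\Phi^\circ(b)}$. Lemma~\ref{lem-weyl} gives
\[
\omega(UU')=\e^{\ii t\Delta}\,\e^{-t^2z(a,b)/2}\,\omega(\e^{\ii t\Phi^\circ(a+b)})+o(1).
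\]
The Cauchy--Schwarz inequality gives $|\omega(U;U')|^2\leq(1-|\omega(U)|^2)(1-|\omega(U')|^2)$. Together with (\ref{eq-one}) and Step 2, these two relations show that $\limsup|\e^{\ii t\Delta}-1|\leq Ct^2$ for all $t$, with $C$ independent of $t$. But $|\e^{\ii t\Delta}-1|\leq j\,|\e^{\ii t\Delta/j}-1|$ for every integer $j\geq1$, so the upper limit is zero. By L\'evy's continuity theorem, $\Delta\to0$. This is (\ref{eq-additive}).

{\em Step 5: products.} Apply Lemma~\ref{lem-weyl} repeatedly to the two rightmost factors. With $a=\sum_ja^j$ and Step 4, we obtain
\[
\omega\big(\e^{\ii\Phi^\circ(a^1)}\cdots\e^{\ii\Phi^\circ(a^n)}\big)
=\exp\Big(-\frac12\sum_{j<l}z(a^j,a^l)\Big)\,\omega(\e^{\ii\Phi^\circ(a)})+o(1).
\]
Inserting (\ref{eq-z}) and (\ref{eq-one}) proves (\ref{eq-gauss}).
\end{proof}

\section{Estimating large fluctuations (proof of Theorem~\ref{thm-tail})}

Let $(\xi_x)_{x\in X}$ be the symmetrization of the commuting operators $a_x$, so that $|\xi_x|\leq2$. Define
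\[
T(t):=\max_{b\in\{-1,0,1\}^X}\Prob\Big(\Big|\sum_{x\in X}b_x\xi_x\Big|>t\Big).
\]
This function is non-increasing and vanishes for $t\geq2|X|$. By (\ref{eq-sym}), the left side of (\ref{eq-tail}) is at most $2T(t|X|^{1/2})$.

Split $X$ into $q$ colors at a scale $r\geq1$ with $r>2\ell$. Put $v=v_0r^\kappa$ and $\beta=2\alpha(r-2\ell)$. For fixed coefficients $b$ and a fixed color with blocks $Z$, write
\[
\xi_Z=\sum_{x\in Z}b_x\xi_x,\qquad R=\sum_Z\epsilon_Z\xi_Z,\qquad Q^2=\sum_Z\xi_Z^2,
\]
with independent uniform signs $\epsilon_Z$. Then $|\xi_Z|\leq2v$ and $Q^2\leq4v|X|$. Also $\Prob(|R|>t)\leq T(t)$, as one sees by fixing the signs. A union bound over the colors and (\ref{eq-compare}) give
\begin{equation}
\label{eq-colors}
T(2qt)\leq q\big[2\max\Prob(|R|>t)+\beta\big],
\end{equation}
where the maximum runs over coefficients and colors.

\subsection{General states}

\begin{lem}
\label{lem-recursion}
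Let $0<\lambda<1$ and $v\leq\lambda t/8$. Then
\begin{equation}
\label{eq-recursion}
T(6qt)\leq8q\lambda^2\,T(t)+80q\,T(\lambda t/4)^2+81q\beta .
\end{equation}
\end{lem}

\begin{proof}
We use the Hoffmann-J{\o}rgensen inequality \cite[Prop.~6.7]{LT}: a sum $R$ of independent symmetric variables, each bounded by $t$, satisfies $\Prob(|R|>3t)\leq4\,\Prob(|R|>t)^2$. We apply it conditionally on $\xi$. On the event $Q\leq\lambda t$, Chebyshev's inequality gives $\Prob(|R|>t\,|\,\xi)\leq\lambda^2$. Hence
\begin{equation}
\label{eq-HJ}
\Prob(|R|>3t)\leq4\lambda^2T(t)+\Prob(Q>\lambda t).
\end{equation}

Put $u=\lambda t/4$, so that $|\xi_Z|\leq u$. Assign each block independently, with equal probabilities, to one of two groups $I$ and $J$. Define $R_I,R_J,Q_I,Q_J$ by restricting the sums. Condition on a value of $\xi$ with $Q>4u$. Then $Q_I^2$ has mean $Q^2/2$ and variance at most $u^2Q^2/4$. With probability at least $3/4$ it lies within $Q^2/4$ of its mean, and in that case $Q_I,Q_J\geq Q/2>2u$.

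Given also the groups, $R_I$ and $R_J$ are independent. The fourth moment of $R_I$ is at most $3Q_I^4$. By the Paley--Zygmund inequality, $|R_I|>Q_I/2$ has probability at least $3/16$, and the same holds for $J$. Since $\frac34(\frac3{16})^2>\frac1{40}$, we obtain
\[
\Prob(Q>4u)\leq40\,\Prob(|R_I|>u,\ |R_J|>u)\leq40\big[T(u)^2+\beta\big].
\]
The last step uses (\ref{eq-cov}) for fixed groups and signs. Insert this into (\ref{eq-HJ}), and the result into (\ref{eq-colors}) with $3t$ in place of $t$.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm-tail}, general case]
Choose first $\lambda$ and then $\theta>0$ so small that
\[
8q\lambda^2(6q)^m\leq\tfrac14,\qquad80q\theta(24q/\lambda)^m\leq\tfrac14 .
\]
By (\ref{eq-colors}) and Chebyshev's inequality, $T(2qt)\leq q[8v|X|/t^2+\beta]$. Use this at a fixed scale $r$ for which $q\beta\leq\theta/2$. It follows that $T(K|X|^{1/2})\leq\theta$ for a constant $K\geq1$ that is independent of $X$ and $a$.

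For $t\geq t_0:=4K|X|^{1/2}/\lambda$, apply Lemma~\ref{lem-recursion} at the scale $r=(\lambda t/8v_0)^{1/\kappa}$. After enlarging $K$, we have $r\geq\max(1,4\ell)$. With $c=\frac12(\lambda/8v_0)^{1/\kappa}$, this gives
\[
T(6qt)\leq8q\lambda^2T(t)+80q\theta\,T(\lambda t/4)+162q\,\alpha(ct^{1/\kappa}).
\]
Let $M(u)=\sup_{0<t\leq u}t^mT(t)$, which is finite. Multiply the last inequality by $(6qt)^m$, and use $T\leq1$ for arguments below $6qt_0$. For $u\geq|X|^{1/2}$ we find
\[
M(u)\leq(6qt_0)^m+\tfrac12M(u)+C\sup_{|X|^{1/2}\leq t\leq u}t^m\alpha(ct^{1/\kappa}).
\]
Absorbing $\frac12M(u)$ on the left and rescaling by $|X|^{1/2}$ proves (\ref{eq-tail}).
\end{proof}

\subsection{Translation invariant states}

The following lemma is Bradley's argument \cite{Br93}, applied to local operators.

\begin{lem}
\label{lem-bradley}
Let $\omega$ be translation invariant on $\Z^D$ with uniform clustering. If the selfadjoint local operators $A,B$ are localized at distance greater than $r$, then
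\[
|\omega(A;B)|\leq\frac\pi2\,\alpha(r)\,\omega(A;A)^{1/2}\,\omega(B;B)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $A$ and $B$ have mean zero and variance one. Let $A_j,B_j$ be their translates by $jy$, where $y\in\Z^D$ and $j=1,\dots,M$. For large $y$, all these operators commute, and the sums $M^{-1/2}\sum_jA_j$ and $M^{-1/2}\sum_jB_j$ are localized at distance greater than $r$. For continuous $g$ with $|g|\leq1$, the covariance of $g$ applied to these two sums is thus at most $\alpha(r)$ in modulus.

As $y\to\infty$, clustering makes the joint moments factorize over $j$. The pairs $(A_j,B_j)$ are bounded, so they converge in distribution to independent copies of $(A,B)$. Next let $M\to\infty$. The classical central limit theorem gives $|\cov(g(G),g(G'))|\leq\alpha(r)$ for standard normal variables $G,G'$ that are jointly normal with correlation $\omega(A;B)$. Finally let $g$ tend to the sign function. The covariance tends to $\frac2\pi\arcsin\omega(A;B)$, and $|u|\leq|\arcsin u|$ proves the lemma.
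\end{proof}

\begin{proof}[ of Theorem~\ref{thm-tail}, translation invariant case]
By Lemma~\ref{lem-bradley}, approximation in $L^2$ and (\ref{eq-condition}), the last part of Lemma~\ref{lem-signs} applies to $(\xi_Z)$ with $\rho=\pi\alpha(r-2\ell)$. Hoeffding's inequality gives $\Prob(|R|>t)\leq2\exp(-t^2/8v|X|)$. In place of (\ref{eq-colors}) we therefore have
\[
T(2qt)\leq4q\exp(-t^2/8v|X|)+q\rho\,T(t/2).
\]
Fix $r$ with $q\rho(4q)^m\leq1/2$. The finite number $M=\sup_tt^mT(t)$ then satisfies $M\leq C|X|^{m/2}+M/2$, which proves the claim.
\end{proof}

\section{Bounding the semi-norms (proof of Theorem~\ref{thm-moments})}

\subsection{Powers of one fluctuation operator}

Fix $n$ and $\ell$. A greedy coloring partitions $\Lambda$ into at most $N(2n\ell)$ classes, such that distinct sites of the same class have distance greater than $2n\ell$. We call $a\in V_\ell$ {\em sparse} if it vanishes outside a union of $n$ classes.

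\begin{lem}
\label{lem-powers}
Let $a$ range over a bounded set of selfadjoint sparse families. Under the hypothesis of Theorem~\ref{thm-moments}(a), $\hat\omega_X(a^{\otimes n})$ is bounded uniformly in $X$ and $a$. Under the hypothesis of (b) or (c), this also holds, and $m_X(a)$ and $(\hat\omega_X-\omega_{W_X})(a^{\otimes n})$ tend to zero uniformly in $a$.
\end{lem}

\begin{proof}
Consider the sites of $X$ in the $n$ classes, and join two of them if their distance is at most $2\ell$. A connected set of $n+1$ sites would have diameter at most $2n\ell$ and contain two sites of the same class. So every component has at most $n$ sites.

Sum the $a_x$ over each component and attach the sum to one of its sites. This gives a family $b\in V_{(2n+1)\ell}$ with $\|b\|\leq n\|a\|$ and $\Phi_X(b)=\Phi_X(a)$. Its terms have disjoint supports, so they commute.

After rescaling, we may assume $\|b\|\leq1$ and apply Theorem~\ref{thm-tail} with $m=n+1$. For $Y=|\Phi_X^\circ(a)|$ and $t\geq1$, it gives
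\[
\Prob(Y>t)\leq C\big[t^{-n-1}+\tau_X\,(t|X|^{1/2})^{-n/2}\big],\qquad
\tau_X:=\sup_{u\geq|X|^{1/2}}u^{n/2}\alpha(cu^{1/\kappa}).
\]
In case (a), $\tau_X$ is bounded. In case (b), it tends to zero. In case (c), it can be replaced by zero. Since $Y\leq2|X|^{1/2}$, integration up to this value yields
\begin{equation}
\label{eq-ui}
\E\big[Y^n\,{\bf 1}_{Y>K}\big]\leq C\big(K^{-1}+\tau_X\big)\qquad(K\geq1).
\end{equation}
Thus $\E Y^n$ is bounded. So is $m_X(a)=-\E\,\Phi_X^\circ(a)$, and the first claim follows.

In cases (b) and (c), (\ref{eq-ui}) shows that $Y^n$ is uniformly integrable along every sequence with $|X|\to\infty$. By (\ref{eq-one}), applied to $a$, the moments of $\Phi_X^\circ(a)$ up to order $n$ differ by $o(1)$ from those of a centered normal law with variance $W_X(a,a)$. The first moment gives $m_X(a)\to0$. The $n$-th moment then gives the last claim.
\end{proof}

\subsection{Mixed correlation functions}

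\begin{proof}[ of Theorem~\ref{thm-moments}]
Each selfadjoint family is the sum of its restrictions to the classes. The statement about the medians therefore follows from Lemma~\ref{lem-powers} and (\ref{eq-additive}).

For the semi-norms we use induction on $n$, for all $\ell$ at once. The hypothesis for $n$ implies those for lower orders, and the orders $0$ and $1$ are trivial. By (\ref{eq-comm}), exchanging two adjacent arguments gives
\[
\hat\omega_X(\cdots a\otimes b\cdots)-\hat\omega_X(\cdots b\otimes a\cdots)
=z(a,b)\,\hat\omega_X(\cdots\ \cdots)+|X|^{-1/2}\hat\omega_X(\cdots c\cdots).
\]
The terms on the right have orders $n-2$ and $n-1$. Wick's formula gives the same identity for $\omega_{W_X}$, with $W_X(a,b)-W_X(b,a)$ in place of $z(a,b)$ and without the last term.

Let $F=\hat\omega_X$ for the boundedness statement, and $F=\hat\omega_X-\omega_{W_X}$ for the convergence statement. By the induction hypothesis and (\ref{eq-z}), a permutation of the $n$ arguments changes $F$ by $O(1)$ in the first case and by $o(1)$ in the second. So it suffices to estimate the symmetrized functional.

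By multilinearity, we may assume that each $a^j$ is selfadjoint and supported on one class. The polarization identity reads
\[
\sum_{\pi\in S_n}F(a^{\pi(1)}\otimes\cdots\otimes a^{\pi(n)})
=2^{-n}\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\,F\Big(\Big(\sum_j\epsilon_ja^j\Big)^{\otimes n}\Big).
\]
Every family on the right is sparse, so Lemma~\ref{lem-powers} completes the induction. This proves (a), (b) and the first statement of (c).

It remains to prove that $W_X$ converges along van Hove sequences. For covariant $a,b$, the commutator $z(a,b)$ converges to the finite sum $\sum_x\omega([a_0,b_x])$, uniformly on bounded sets. By (\ref{eq-z}), polarization and the case $n=2$, it suffices to treat $w_X:=\omega(\Phi_X(a)^2)$ for selfadjoint covariant $a$ with $\|a\|\leq1$. We already know that $\omega(a_Y;a_Y)\leq C|Y|$ for every finite $Y$.

Fix integers $L>r>2\ell$. Arrange cubes of side $L$ periodically with period $L+r$, and let $X'$ be the union of the cubes $Z$ that lie in $X$. Along a van Hove sequence, $\limsup|X\setminus X'|/|X|\leq Dr/L$. Hence $w_X$ differs from $\omega(a_{X'};a_{X'})/|X|$ by at most $C(r/L)^{1/2}+o(1)$.

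By Lemma~\ref{lem-bradley}, reversing the signs of any set of cubes changes the variance of $\sum_Za_Z$ by at most $C\alpha(r-2\ell)|X|$. The average of this variance over all signs is $\sum_Z\omega(a_Z;a_Z)=|X'|\,w_{\{1,\dots,L\}^D}$. Consequently
\[
\limsup\ \sup_a\big|w_X-w_{\{1,\dots,L\}^D}\big|\leq C\big[\alpha(r-2\ell)+(r/L)^{1/2}\big].
\]
Taking $r$ and then $L$ large shows that $w_X$ converges uniformly in $a$, to a limit that does not depend on the sequence. Wick's formula is polynomial in the covariance, so $\omega_{W_X}\to\omega_W$ in every semi-norm.
\end{proof}

\section{States with rare collective deviations (proof of Theorem~\ref{thm-sharp})}

\begin{proof}[ of Theorem~\ref{thm-sharp}]
In case (c), put $n=1$. Let $X_j=\{-L_j,\dots,L_j\}^D$, $X_0=\emptyset$ and $p_j=\gamma_j|X_j|^{-n/2}$. Here $\gamma_j=j$ in case (a), and $\gamma_j=\gamma$ is a sufficiently small positive constant in cases (b) and (c). By the hypothesis on $f$ and its monotonicity, we can choose the $L_j$ to grow so quickly that
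\[
p_j\leq\tfrac1{12}f(2L_j),\qquad p_1\leq\tfrac12,\qquad p_{j+1}\leq\tfrac12p_j,\qquad|X_{j-1}|=o(|X_j|^{1/2}).
\]
For $n\geq2$, we also require $p_j|X_j|^{1/2}\to0$.

We define a state that is diagonal in the $\sigma^z$ basis. The shells $X_j\setminus X_{j-1}$ are independent. With probability $p_j$, all spins in the $j$-th shell equal $+1$. Otherwise they are independent with mean $-p_j/(1-p_j)$. Every spin has mean zero, so all single site restrictions coincide.

Given $r$, let $j_0$ be the first index with $2L_{j_0}>r$. In all shells with $j\geq j_0$, replace the mixture by its second component. This changes the state by at most $2\sum_{j\geq j_0}p_j\leq4p_{j_0}$ in norm. The new state has no correlations at distances greater than $r$, because the earlier shells have diameter at most $r$. Therefore
\[
\alpha(r)\leq12p_{j_0}\leq f(2L_{j_0})\leq f(r).
\]
In particular, $\alpha(r)\to0$.

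The sites of $X_{j-1}$ contribute $o(1)$ in norm to $\Phi_{X_j}(\sigma)$. With probability $p_j$, this operator takes the value $|X_j|^{1/2}(1+o(1))$. On the complementary event it equals, up to $o(1)$, a normalized sum of independent spins with mean $-p_j|X_j|^{1/2}(1+o(1))$ and variance $1+o(1)$.

For $n=1$, the limit law is thus normal with mean $-\gamma$ and variance one, which proves (c). For $n\geq2$, the limit law is that of a standard normal variable $G$, so $W_{X_j}(\sigma,\sigma)\to1$ by (\ref{eq-modulus}). The rare event adds to the $n$-th moment:
\[
\hat\omega_{X_j}(\sigma^{\otimes n})=\E G^n+\gamma_j(1+o(1))+o(1).
\]
This proves (a) and (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} C.~D. Cushen and R.~L. Hudson, {\em A quantum-mechanical central limit theorem}, J. Appl. Probab. {\bf 8}, 454 (1971).

\bibitem{GW} N. Giri and W. von Waldenfels, {\em An algebraic version of the central limit theorem}, Z. Wahrsch. Verw. Gebiete {\bf 42}, 129 (1978).

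\bibitem{HSP} K. Hammerer, A.~S. S{\o}rensen and E.~S. Polzik, {\em Quantum interface between light and atomic ensembles}, Rev. Mod. Phys. {\bf 82}, 1041 (2010).

\bibitem{KSZ} M. Keyl, D.-M. Schlingemann and Z. Zimbor\'as, {\em On the bosonic behavior of mean-field fluctuations in atomic ensembles}, arXiv preprint (June 2010).

\bibitem{GVV} D. Goderis, A. Verbeure and P. Vets, {\em Non-commutative central limits}, Probab. Theory Related Fields {\bf 82}, 527 (1989).

\bibitem{GV} D. Goderis and P. Vets, {\em Central limit theorem for mixing quantum systems and the CCR-algebra of fluctuations}, Commun. Math. Phys. {\bf 122}, 249 (1989).

\bibitem{Mat} T. Matsui, {\em On the algebra of fluctuation in quantum spin chains}, arXiv:math-ph/0202011.

\bibitem{CBGAS} M. Cramer, F.~G.~S.~L. Brand\~ao, M. Gu\c{t}\u{a}, \'A.~M. Alhambra and M. Scandi, {\em A Berry--Esseen bound for quantum lattice systems}, arXiv:2605.03829.

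\bibitem{Bol} E. Bolthausen, {\em On the central limit theorem for stationary mixing random fields}, Ann. Probab. {\bf 10}, 1047 (1982).

\bibitem{Br92} R.~C. Bradley, {\em On the spectral density and asymptotic normality of weakly dependent random fields}, J. Theoret. Probab. {\bf 5}, 355 (1992).

\bibitem{Br93} R.~C. Bradley, {\em Equivalent mixing conditions for random fields}, Ann. Probab. {\bf 21}, 1921 (1993).

\bibitem{Pel} M. Peligrad, {\em On the asymptotic normality of sequences of weak dependent random variables}, J. Theoret. Probab. {\bf 9}, 703 (1996).

\bibitem{BT} R.~C. Bradley and C. Tone, {\em A central limit theorem for non-stationary strongly mixing random fields}, arXiv:1512.01310.

\bibitem{BS} W. Bryc and W. Smole\'nski, {\em Moment conditions for almost sure convergence of weakly correlated random variables}, Proc. Amer. Math. Soc. {\bf 119}, 629 (1993).

\bibitem{Rio} E. Rio, {\em Asymptotic Theory of Weakly Dependent Random Processes} (Springer, 2017).

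\bibitem{Br05} R.~C. Bradley, {\em Basic properties of strong mixing conditions. A survey and some open questions}, arXiv:math/0511078.

\bibitem{SW} B. Schumacher and R.~F. Werner, {\em Reversible quantum cellular automata}, arXiv:quant-ph/0405174.

\bibitem{Pap} P. Papasoglu, {\em Polynomial growth and asymptotic dimension}, arXiv:2107.01972.

\bibitem{Fel} W. Feller, {\em An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, 1971).

\bibitem{LT} M. Ledoux and M. Talagrand, {\em Probability in Banach Spaces} (Springer, 1991).

\end{thebibliography}

\end{document}
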